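\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\FF{\mathbb{F}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\KK{\mathbb{K}}
\def\BB{\mathbb{B}}
\def\bG{\mathbf{G}}
\def\bB{\mathbf{B}}
\def\bT{\mathbf{T}}
\def\bW{\mathbf{W}}
\def\bs{\mathbf{s}}
\def\fg{\mathfrak{g}}
\def\ft{\mathfrak{t}}
\def\fc{\mathfrak{c}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\def\tL{\widetilde{\Lambda}}
\def\St{\mathrm{St}}
\def\Fr{\mathrm{Fr}}
\def\pr{\mathrm{pr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
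\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\spe}{sp}

\begin{document}

\title{0-Hecke algebra actions on flags in large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $0$-Hecke algebra acts on the flag module $1_B^G$ of a finite group of Lie type in its defining characteristic. We fix the type and the exponent $f$ in $q=p^f$, and show that for all large primes $p$ this module is a direct sum of indecomposable modules from one finite list, with multiplicities polynomial in $p$. Consequently the $p$-rank of every invariant incidence matrix of the building, in particular of every subspace inclusion matrix, is a polynomial in $p$ for large $p$. These results come from an analogue for finite groups of the theorem of Andersen, Jantzen and Soergel on independence of $p$. It covers submodule structure and extensions, and applies to the non-generic weights that occur in $1_B^G$.
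\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group of Lie type in characteristic $p$, with Borel subgroup $B$ and Weyl group $W$. The \emph{flag module} $1_B^G$ consists of the functions on $G/B$ with values in $\FF=\overline{\FF}_p$. For each simple reflection $s_i$ of $W$, put $P_i=B\cup Bs_iB$ and
\[
(\pi_i\phi)(gB):=\sum_{hB\subseteq gP_i}\phi(hB),\quad \phi\in 1_B^G.
\]
The operators $\pi_i$ are idempotent and satisfy the braid relations, so they define an action of the \emph{$0$-Hecke algebra} $H_W(0)$.

Huang~\cite{Huang} proved that the coinvariant algebra of the symmetric group is the regular representation of its $0$-Hecke algebra. He also found the composition factors of the $H_W(0)$-module $1_B^G$, observed that this module need not be projective, and asked for its decomposition into indecomposable modules~\cite[\S9.2]{Huang}. Earlier, Ollivier and S\'echerre~\cite{OS} had studied its projectivity for general linear groups.

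Huang's question contains an old problem of finite geometry. Consider a matrix whose rows and columns are indexed by the partial flags of two given types, and whose entries depend only on relative position. Its rank over $\FF$, called its \emph{$p$-rank}, is the rank of an element of $H_W(0)$ on $1_B^G$. The best known example is the inclusion matrix of $r$-subspaces in $s$-subspaces of $\FF_q^n$, where $q=p^f$. For $r=1$, Hamada's formula~\cite{Hamada} gives its $p$-rank as
\[
1+\mathrm{trace}(D^f),\qquad D_{ij}=[z^{pj-i}]\,(1+z+\cdots+z^{p-1})^n,\quad 1\leq i,j\leq n-s.
\]
This is a polynomial in $p$ for large $p$. Finding the $p$-rank for general $r$ and $s$ is an open problem~\cite{AD,CSX}; see Sin~\cite{Sin} for a survey of related matrices. The goal of this paper is to show that the whole decomposition of $1_B^G$, and hence every such $p$-rank, depends on $p$ in the same uniform way.

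Fix a split, simply connected, semisimple group $\bG$ over $\ZZ$ with weight lattice $\Lambda$, and an automorphism $\sigma$ preserving a pinning. For each prime $p$ let $\Fr$ be the split Frobenius endomorphism, let $F=\sigma\circ\Fr$, and put $G=\bG(\FF)^F$. The Weyl group $W$ of $G$ does not depend on $p$. Since $\sigma$ may permute simple factors, this covers each untwisted or twisted type over $\FF_{p^f}$ with $f$ fixed. Only the Suzuki and Ree groups, which require $p\leq3$, are left out. For instance, $\bG=SL_n^f$ with a cyclic $\sigma$ gives the flags in $\FF_{p^f}^n$.

\begin{theorem}\label{thm:main}
There are finite dimensional indecomposable $H_W(0)$-modules $M_1,\ldots,M_k$ over $\overline\QQ$ and polynomials $d_1,\ldots,d_k$ with rational coefficients such that, for all sufficiently large $p$,
\[
1_B^G\cong \overline M_1^{\,\oplus d_1(p)}\oplus\cdots\oplus \overline M_k^{\,\oplus d_k(p)}
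\]
as $H_W(0)$-modules. Here the bar denotes reduction at any place of $\overline\QQ$ above $p$, and the modules $\overline M_j$ are indecomposable and pairwise non-isomorphic.
\end{theorem}

\begin{corollary}\label{cor:rank}
Fix two types of partial flags and assign an integer to each of their relative positions. The $p$-rank of the resulting matrix is a polynomial in $p$ for all sufficiently large $p$. In particular, for fixed $n,r,s,f$, this holds for the inclusion matrix of $r$-subspaces in $s$-subspaces of $\FF_{p^f}^n$.
\end{corollary}

We deduce these results from a theorem on $G$-modules. A \emph{linear weight} is a pair $\lambda=(\mu,\nu)\in\Lambda\oplus\Lambda$, viewed as the function $\lambda(p)=p\mu+\nu$. Call it \emph{dominant} [\emph{restricted} resp.] if $\lambda(p)$ is dominant [$p$-restricted resp.] for all large $p$. Write $L(\cdot)$ and $\nabla(\cdot)$ for the simple and induced modules of $\bG$. The following is known for the algebraic group; see~\cite{AJS} and~\cite[II.7.17, II.8.22]{Jantzen}.

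\begin{theorem}[Andersen-Jantzen-Soergel]\label{thm:AJS}
If $\lambda$ and $\lambda'$ are dominant linear weights, then the multiplicity $[\nabla(\lambda(p)):L(\lambda'(p))]$ is independent of $p$ for large $p$.
\end{theorem}

Our analogue for the finite group concerns module structure as well as characters. The simple $G$-modules are the $L(\lambda)$ with $\lambda$ a $p$-restricted weight, and we write $P(\lambda)$ for their projective covers.

\begin{theorem}\label{thm:finite}
(i) Let $M$ be one of the following $G$-modules: $1_B^G$, or $P(\lambda(p))$ for a restricted linear weight $\lambda$, or $\nabla(\lambda(p))$ for a dominant linear weight $\lambda$. There are finite multisets $\Sigma_0,\ldots,\Sigma_\ell$ of restricted linear weights such that, for all large $p$, the radical layers of $M$ are
\[
\bigoplus_{\lambda'\in\Sigma_j}L(\lambda'(p)),\quad j=0,\ldots,\ell.
\]
The analogous statement holds for the socle layers.

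(ii) For restricted linear weights $\lambda,\lambda'$ and each $j\geq0$, the dimension of the space $\Ext^j_G(L(\lambda(p)),L(\lambda'(p)))$ is independent of $p$ for large $p$.
\end{theorem}

Composition factors of modules such as $1_B^G$ have been studied by Jantzen~\cite{JantzenDL}, Lusztig~\cite{Lusztig}, and Bezrukavnikov, Finkelberg, Kazhdan and Morton-Ferguson~\cite{BFKM}. Characters alone do not determine the ranks of endomorphisms. Results on the Loewy series of principal series modules, such as those of Pillen~\cite{Pillen}, concern generic characters of $B$, and the trivial character is not generic.

The idea of the proof is that passing from $\bG$ to $G$ identifies each representation with its Frobenius twist. We therefore construct a model over $\QQ$ for $\bG$-modules which records tensor products both with fixed representations and with their Frobenius twists. Characteristic zero models for blocks of Lie algebra representations are due to Andersen, Jantzen and Soergel~\cite{AJS} and to Bezrukavnikov and Mirkovi\'c~\cite{BM}. The method we use, translation from the Steinberg weight followed by restriction to a Kostant section, is that of Bezrukavnikov and Riche~\cite{BR}. To pass to $G$ we use a filtration introduced by Bendel, Nakano and Pillen~\cite{BNP}. We obtain neither an explicit bound on $p$ nor closed formulas for the polynomials.

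The paper is organized in the following way. Section~\ref{sec:prelim} reviews the modular representation theory that we need. Section~\ref{sec:coinv} builds the model over $\QQ$ from the coinvariant algebra. Sections~\ref{sec:alg} and~\ref{sec:fin} use it to compare representations of $\bG$ and of $G$ at different primes. Section~\ref{sec:flags} identifies the flag module with its $0$-Hecke action and proves the results above. Section~\ref{sec:questions} lists some remaining questions.

\section{Representation theory in defining characteristic}\label{sec:prelim}

Let $\bT\subseteq\bB$ be the $\sigma$-stable maximal torus and negative Borel subgroup of $\bG$. Denote by $\bW$ the absolute Weyl group, by $\Phi$ the root system, by $N$ the number of positive roots, and by $\rho$ their half sum. Let $\hgt\lambda$ be the pairing of $\lambda$ with the sum of the positive coroots. We write $\bG_1$ for the Frobenius kernel and $\St=L((p-1)\rho)$ for the Steinberg module. Our general reference is Jantzen~\cite{Jantzen}.

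Throughout, $p$ is \emph{large}: it exceeds a bound depending on $\bG$ and on the finitely many objects in characteristic zero under discussion. An object $E$ of finite type over $\QQ$ has a form over some $\ZZ[1/n]$, unique after enlarging $n$, so its reduction $E_\FF$ makes sense for large $p$. When we say that a collection of isomorphisms is compatible with some operation, each instance of the compatibility is to hold for large $p$.

\subsection{Linear weights}
Let $\tL=\Lambda\oplus\Lambda$. For $\lambda,\lambda'\in\tL$, write $\lambda'\leq\lambda$ if $\lambda(p)-\lambda'(p)$ is a nonnegative \emph{rational} combination of simple roots for all large $p$. This condition, like being dominant or restricted, consists of inequalities linear in $p$. Thus it either holds for all large $p$ or fails for all large $p$.

Let $\lambda=(\mu,\nu)$ be dominant. By the linkage principle, the highest weights of the composition factors of $\nabla(\lambda(p))$ have the form $p\mu'+w(\nu+\rho)-\rho$, with $w\in\bW$ and $\mu'$ bounded. So Theorem~\ref{thm:AJS} expresses $\ch\nabla(\lambda(p))$ as a fixed finite sum of characters $\ch L(\lambda'(p))$. Inverting these relations gives a finite sum
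\begin{equation}\label{eq:char}
\ch L(\lambda(p))=\sum_{\lambda'\leq\lambda} c_{\lambda\lambda'}\ch\nabla(\lambda'(p))
\end{equation}
with integers $c_{\lambda\lambda'}$ independent of $p$. By Weyl's dimension formula, $\dim L(\lambda(p))$ is a polynomial in $p$ for large $p$.

\subsection{Regular centralizers}\label{ss:J}
The facts in this subsection hold over $\QQ$ and in large characteristic, compatibly with reduction; see Kostant~\cite{Kostant}, Ng\^o~\cite[\S2]{Ngo}, and~\cite[\S2]{BR}. Use the Killing form to identify the Lie algebras $\ft\subseteq\fg$ with their duals, and put $\fc=\fg^*/\!/\bG=\ft^*/\bW$. The map $\fg^*\to\fc$ is smooth at regular elements, and has a \emph{Kostant section} $\kappa$ with regular values. Its fiber over $0$ is the nilpotent cone $\cN$, a normal variety. The centralizer of $\kappa$ is a smooth group scheme $J$ over $\fc$. Put $e=\kappa(0)$ and let $J_e$ be the centralizer of $e$. The orbit $\bG/J_e$ is open in $\cN$, and its complement has codimension at least two.

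There is a canonical homomorphism $J\times_\fc\ft^*\to\bT\times\ft^*$. Over a regular point $t\in\ft^*$ with image $\bar t\in\fc$, it is conjugation by any element of $\bG$ carrying $\kappa(\bar t)$ to $t$.

\subsection{The enveloping algebra}\label{ss:U}
Let $U$ be the enveloping algebra of $\fg$ over $\FF$ and let $Z=U^\bG$. Identify $Z$ with $\FF[\ft^*]^\bW$, so that $z$ acts on a module of highest weight $\lambda$ by $z(\lambda+\rho)$. The elements $x^p-x^{[p]}$, for $x$ in a Chevalley basis, generate a central subalgebra which we identify with $\FF[\fg^*]$. The group $\bG$ acts on this subalgebra through $\Fr$.

By Veldkamp's theorem, the spectrum of the center of $U$ is $\fg^*\times_\fc\Spec Z$. The map $\Spec Z\to\fc$ is induced by $\xi\mapsto\xi^p-\xi$, where powers are taken coordinatewise in the basis of fundamental weights. By Brown and Goodearl~\cite{BG}, $U$ is an Azumaya algebra of rank $p^{2N}$ over the smooth locus of its center. See also~\cite[\S\S3--4]{BR}.

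Let $S$ be the completion of $\FF[\ft^*]$ at $0$, and let $R=S^\bW$, with maximal ideal $\mathfrak m$. Then
\[
C:=S/\mathfrak mS
\]
is the \emph{coinvariant algebra} of $\bW$. Let $t\in\ft^*(S)$ be the tautological point and put $\xi=-t-t^p-t^{p^2}-\cdots$, so that $\xi^p-\xi=t$. Applying $-\otimes_{\FF[\fc]}R$ to $\FF[\fg^*]$, $Z$ and $U$ gives rings
\[
\cO,\qquad \prod_\lambda Z_\lambda,\qquad \widehat U=\prod_\lambda U_\lambda,
\]
where $\lambda$ runs through the orbits of the dot action of $\bW$ on $\Lambda/p\Lambda$. We write $\pr_\lambda$ for the projection to the factor $\lambda$. If $\bW_\lambda$ is the stabilizer of $\lambda+\rho$ in $\Lambda/p\Lambda$, there is an isomorphism of $R$-algebras
\begin{equation}\label{eq:center}
Z_\lambda\cong S^{\bW_\lambda},\qquad z\mapsto z(\xi+\lambda+\rho).
\end{equation}
In particular $Z_0=S$ and $Z_{-\rho}=R$. The theorem of Brown and Goodearl has two consequences.
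\begin{itemize}
\item The algebra $A:=U_{-\rho}$ is Azumaya over $\cO$, because $\Spec Z\to\fc$ is \'etale at the central character of $-\rho$.
\item Regard $R$ as an $\cO$-algebra through $\kappa$. Then $U_\lambda\otimes_\cO R$ is Azumaya over the complete local ring $Z_\lambda$, so it is the algebra of $p^N\times p^N$ matrices over $Z_\lambda$.
\end{itemize}

Finally, let $\Omega$ be an algebraic closure of the fraction field of $S$. Then $t$ is a regular semisimple $\Omega$-point of $\Spec\cO$, and the fiber of $\widehat U$ at $t$ is semisimple~\cite{FP}. Its simple modules are the baby Verma modules $Y(\lambda)$ of highest weight $\xi+\lambda$, for $\lambda\in\Lambda$. They have dimension $p^N$, and $Y(\lambda)\cong Y(\lambda')$ if and only if $\lambda-\lambda'\in p\Lambda$. The module $Y(\lambda)$ belongs to the factor $U_\lambda$. Give it the $\Lambda$-grading with generator in degree $\lambda$. For a $\bG$-module $V$, the graded module $V\otimes Y(\lambda)$ is the direct sum of the $Y(\lambda+\nu)$ over the weights $\nu$ of $V$, counted with multiplicity.

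\section{Coinvariant algebra and wall-crossing functors}\label{sec:coinv}

In this section we describe, independently of $p$, the homomorphisms between certain direct summands of modules $V\otimes\St$. They form the fiber at $0$ of a vector bundle on $\cN$, and we compute this bundle from its fiber at $e$.

\subsection{Bundles of homomorphisms}
The elements $x^p-x^{[p]}$ are primitive and kill every $\bG$-module $V$. Hence $V\otimes-$ acts on $\widehat U\otimes_\cO K$-modules, for any commutative $\cO$-algebra $K$. A \emph{standard functor} is a finite composite of projections $\pr_\lambda$ and functors $V\otimes-$ with $V$ finite dimensional. For standard functors $\Psi$ and $\Psi'$, let $\cH(\Psi,\Psi')$ be the $\cO$-module of $(\widehat U,A)$-bimodule maps $\Psi A\to\Psi'A$.

\begin{lemma}\label{lem:bundle}
The $\cO$-module $\cH(\Psi,\Psi')$ is finitely generated and projective, and $\bG$ acts on it through $\Fr$. If $A\otimes_\cO K=\End_K(\St_K)$ for a free $K$-module $\St_K$, then
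\[
\cH(\Psi,\Psi')\otimes_\cO K=\Hom_{\widehat U\otimes_\cO K}(\Psi\St_K,\Psi'\St_K).
\]
\end{lemma}

\begin{proof}
Each $\Psi A$ is cut out of some $V\otimes A$ by a $\bG$-invariant idempotent, so we may assume $\Psi=V\otimes-$ and $\Psi'=V'\otimes-$. Then $\cH(\Psi,\Psi')$ is the set of $\fg$-invariants in $V^*\otimes V'\otimes A$, on which $\bG_1$ acts trivially. These invariants are the elements commuting with $\widehat U$, so they lie in the summand $\pr_{-\rho}(V^*\otimes V'\otimes A)$. This summand is an $A$-bimodule, and its central elements are the image of a separability idempotent of the Azumaya algebra $A$. Thus they form a direct summand whose formation commutes with base change. The last assertion follows by Morita equivalence.
\end{proof}

We remove the Frobenius twist and regard $\cH(\Psi,\Psi')$ as an equivariant bundle for the coadjoint action. Composition of maps, and application of a standard functor to a map, are equivariant and commute with base change. We need the following restrictions.
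\begin{itemize}
\item The fiber $\cH_0(\Psi,\Psi')$ at $0$ is a $\bG$-module whose Frobenius twist is the module $\Hom_{\bG_1}(\Psi\St,\Psi'\St)$.
\item The restriction $\cH_R(\Psi,\Psi')$ to the Kostant section is a representation of $J$ over $R$. Its reduction modulo $\mathfrak m$ is the $J_e$-module $\cH_e(\Psi,\Psi')$.
\item Conjugation identifies $\cH_R(\Psi,\Psi')\otimes_R\Omega$ with the fiber at $t$, which is $\Hom(\Psi Y(-\rho),\Psi'Y(-\rho))$, and identifies $J_\Omega$ with $\bT_\Omega$. The maps of degree $p\mu$ have weight $\mu$.
\end{itemize}

\subsection{Wall-crossing functors}
Let $\bW\ltimes\Lambda$ act on $\Lambda$ by $\tau_\mu w\cdot\lambda=w(\lambda+\rho)-\rho+p\mu$. For each simple reflection $s$ of the affine Weyl group $\bW\ltimes\ZZ\Phi$, choose a weight $\omega_s$ in the closed fundamental alcove with stabilizer $\{1,s\}$. Let $V_s$ be the simple module with extreme weight $\omega_s$. Both choices may depend on $p$. Define standard functors
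\[
\Pi=\pr_0(\nabla(\rho)\otimes-),\qquad
\Theta'_s=\pr_{\omega_s}(V_s\otimes-),\qquad
\Theta_s=\pr_0(V_s^*\otimes\Theta'_s(-)).
\]
The weight calculation in~\cite[II.7.7]{Jantzen} gives, for $x\in\bW\ltimes\Lambda$,
\begin{equation}\label{eq:translate}
\begin{gathered}
\Pi Y(-\rho)=\bigoplus_{w\in\bW}Y(w\cdot0),\qquad \Theta'_sY(x\cdot0)=Y(x\cdot\omega_s),\\
\Theta_sY(x\cdot0)=Y(x\cdot0)\oplus Y(xs\cdot0).
\end{gathered}
\end{equation}
Our projections use orbits of $\bW\ltimes\Lambda$ rather than $\bW\ltimes\ZZ\Phi$. This makes no difference here, since each tensor factor has its weights in one coset of $\ZZ\Phi$ and $p\nmid[\Lambda:\ZZ\Phi]$.

For a word $\bs=(s_1,\ldots,s_m)$ in the affine simple reflections, put
\[
\Psi_\bs=\Theta_{s_m}\cdots\Theta_{s_1}\Pi,\qquad Q_\bs=\Psi_\bs\St.
\]
The same weight calculation applies to baby Verma filtrations of $\bG_1\bT$-modules. Since $\St$ is a baby Verma module, it shows that
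\begin{equation}\label{eq:chQ}
\ch Q_\bs=\ch\St\cdot\sum_{\mu,w}b_{\mu,w}\,e^{p\mu+w\rho},
\end{equation}
where the integers $b_{\mu,w}$ are defined by
\[
\Bigl(\sum_{v\in\bW}v\Bigr)(1+s_1)\cdots(1+s_m)=\sum_{\mu,w}b_{\mu,w}\,\tau_\mu w.
\]

Write $s=\bar s\tau_\beta$ with $\bar s\in\bW$. Either $\beta=0$, or $\beta$ is a root with reflection $\bar s$. As $\bG$ is simply connected, we can fix $\eta\in\Lambda$, independent of $p$, with $\bar s\eta-\eta=\beta$. Let $S_\eta$ denote $S$ with the action of $J$ given by $\eta$ and the homomorphism of \S\ref{ss:J}. Define $J$-equivariant $S$-bimodules
\[
\BB_s=\End_{S^{\bar s}}(S_\eta),\qquad \BB_\bs=\BB_{s_1}\otimes_S\cdots\otimes_S\BB_{s_m}.
\]
The next result is a version of the description of wall-crossing functors in~\cite{BR}. We prove it by comparing weights over $\Omega$, in the spirit of~\cite{AJS}.

\begin{proposition}\label{prop:BS}
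The module $\mathsf P=\Pi\St_R$ has endomorphism ring $Z_0=S$, and each $\Psi_\bs\St_R$ is a direct sum of copies of $\mathsf P$. There is a $J$-equivariant isomorphism of right $S$-modules
\[
\cH_R(\Pi,\Psi_\bs)\cong\BB_\bs.
\]
\end{proposition}

\begin{proof}
By the Auslander-Buchsbaum formula, a finitely generated $S$-module which is free over $R$ is free over $S$. So Morita equivalence for $U_0\otimes_\cO R$ takes every $\Psi_\bs\St_R$ to a free $S$-module. By (\ref{eq:translate}), $\mathsf P$ has rank $|\bW|p^N$ over $R$, and hence corresponds to $S$. This proves the first assertion. The group $J$ acts trivially on $\End(\mathsf P)$, since $\bG$ acts trivially on $Z$.

It follows that $\psi\otimes\phi\mapsto\Theta_s(\psi)\circ\phi$ is a $J$-equivariant isomorphism
\[
\cH_R(\Pi,\Psi_\bs)\otimes_S\cH_R(\Pi,\Theta_s\Pi)\longrightarrow\cH_R(\Pi,\Theta_s\Psi_\bs).
\]
Thus it suffices to identify the $J$-equivariant bimodule $\Hom(\mathsf P,\Theta_s\mathsf P)$ with $\BB_s$.

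By adjunction this bimodule is $\End(\Theta'_s\mathsf P)$, where $S=\End(\mathsf P)$ acts on $\Theta'_s\mathsf P$ by functoriality. Over $\Omega$, the module $\Theta'_s\mathsf P$ becomes $\bigoplus_wY(w\cdot\omega_s)$. By (\ref{eq:center}), both $S$ and the center $Z_{\omega_s}=S^{\bar s}$ act on the summand indexed by $w$ through evaluation at $w^{-1}t$. Hence the action of $S$ extends that of $Z_{\omega_s}$. Morita equivalence for $U_{\omega_s}\otimes_\cO R$ therefore takes $\Theta'_s\mathsf P$ to an $S$-module which is free of rank $|\bW|$ over $R$, that is, to $S$. We obtain an isomorphism of bimodules
\begin{equation}\label{eq:Bs}
\Hom(\mathsf P,\Theta_s\mathsf P)\cong\BB_s.
\end{equation}

Over $\Omega$, both sides of (\ref{eq:Bs}) are sums of one-dimensional eigenspaces of $S\otimes S$, with distinct eigenvalues indexed by the pairs $(w,w')$ with $w'\in\{w,w\bar s\}$. On the left, the eigenspace is
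\[
\Hom(Y(w\cdot0),\Theta_sY(w'\cdot0)).
\]
By (\ref{eq:translate}) it has weight $0$ if $w'=w$. It has weight $w\beta$ if $w'=w\bar s$, because then $w's=\tau_{w\beta}w$. On the right, the line of $S_\eta\otimes_R\Omega$ at the point $w^{-1}t$ has weight $w\eta$. So the eigenspace has weight $w'\eta-w\eta$, which is again $0$ or $w\beta$. Thus (\ref{eq:Bs}) is $J$-equivariant over $\Omega$. Since $J$ is flat and both modules are free over $R$, it is equivariant over $R$.
\end{proof}

The quotient $\overline\BB_\bs=\BB_\bs/\mathfrak m\BB_\bs$ is a tensor product over $C$ of bimodules of the form $\End_{C^{\bar s}}(C_\eta)$, where $C_\eta=S_\eta/\mathfrak mS_\eta$. This construction makes sense over $\QQ$. So $\overline\BB_\bs$, with its actions of $C$ and $J_e$, is the reduction of a fixed module $\overline\BB_{\bs,\QQ}$.

\subsection{Tensor products with fixed representations}
Let $Z_+\subset Z$ be the ideal of the central character of $-\rho$, so that $A/\mathfrak mA=U/UZ_+$. Let $A_\QQ$ be the corresponding quotient of the enveloping algebra over $\QQ$. For finite dimensional $\bG_\QQ$-modules $V$ and $V'$, put
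\[
\cP(V,V')=(V^*\otimes V'\otimes A_\QQ)^{\bG}.
\]
This is the space of bimodule maps $V\otimes A_\QQ\to V'\otimes A_\QQ$. By Kostant's theorem, its dimension is that of the zero weight space of $V^*\otimes V'$. By Duflo's theorem, $A_\QQ$ acts faithfully on the Verma module $\mathsf M$ of highest weight $-\rho$. See~\cite[Chapter~8]{Dixmier} for both results.

\begin{lemma}\label{lem:small}
Reduction gives an isomorphism
\[
\cP(V,V')_\FF\cong\cH_e(V_\FF\otimes-,V'_\FF\otimes-),
\]
and $J_e$ acts trivially on this space.
\end{lemma}

\begin{proof}
Put $E=V^*\otimes V'$. A basis of $\cP(V,V')$ reduces to a set of $\bG$-invariant sections of $\cH$ over $\cN$. The fiber at $t$ shows that this bundle has rank $\sum_\mu\dim E_{p\mu}$. For large $p$ this equals $\dim E_0$, the number of our sections.

By Duflo's theorem, the basis gives linearly independent $\fg$-maps $\mathsf M\to E\otimes\mathsf M$. Their values on the highest weight vector are linearly independent and involve finitely many Poincar\'e-Birkhoff-Witt monomials. The module $\St$ is a quotient of the reduction of $\mathsf M$, with a basis given by the monomials whose exponents are less than $p$. So for large $p$ these values remain independent in $E_\FF\otimes\St$. Thus our sections form a basis of the fiber at $0$. The set of points of $\cN$ where they fail to form a basis is closed and $\bG$-stable. It is empty, because every orbit closure in $\cN$ contains $0$.
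\end{proof}

The center $Z_\QQ$ acts on the left of $\nabla(\rho)_\QQ\otimes A_\QQ$ through a finite dimensional quotient. Let $\mathsf P_\QQ$ be the summand with the generalized central character of the weight $0$. For large $p$, its idempotent reduces to the one defining $\Pi$. Since $t^p=0$ in $C$, formula (\ref{eq:center}) shows that $Z$ acts on $\Pi\St_e$ through the surjection
\[
Z\to C,\qquad z\mapsto z(\rho-t),
\]
which is defined over $\QQ$. By Lemma~\ref{lem:small} and Proposition~\ref{prop:BS}, the maps $Z_\QQ\to C_\QQ$ and $Z_\QQ\to\End(\mathsf P_\QQ)$ have the same kernel, as one sees by reducing any element modulo large primes. Their targets have the same dimension. Hence $\End(\mathsf P_\QQ)=C_\QQ$, compatibly with reduction.

Let $\cR$ be the tensor category of finite dimensional $\bG\times\bG$-modules over $\QQ$. For $E\in\cR$ and a $\bG$-module $M$ over $\FF$, put
\[
E\star M:=E_\FF\otimes M,
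\]
where $\bG$ acts on $E_\FF$ through $g\mapsto(\Fr(g),g)$.

\begin{theorem}\label{thm:model}
There is a $\QQ$-linear category $\cT$ with an action $\star$ of $\cR$, whose objects are the finite direct sums of symbols $E\star\bs$, and whose morphism spaces are finite dimensional and satisfy
\[
\Hom_\cT(E\star\bs,E'\star\bs')_\FF\cong\Hom_\bG(E\star Q_\bs,E'\star Q_{\bs'})
\]
for large $p$. These isomorphisms are compatible with composition and with the action of $\cR$.
\end{theorem}

\begin{proof}
We first work at $e$. For a pair $x=(V,\bs)$ with $V$ a $\bG_\QQ$-module, consider the standard functor $\Psi_x=V_\FF\otimes\Psi_\bs$ and the bimodule
\[
V\otimes(\overline\BB_{\bs,\QQ}\otimes_{C_\QQ}\mathsf P_\QQ).
\]
Let $h(x,x')$ be the space of maps between the bimodules attached to $x$ and $x'=(V',\bs')$. Since $\overline\BB_{\bs,\QQ}$ is free over $C_\QQ$, we have
\begin{equation}\label{eq:h}
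h(x,x')=\overline\BB_{\bs',\QQ}\otimes_{C_\QQ}\Hom(V\otimes\mathsf P_\QQ,V'\otimes\mathsf P_\QQ)\otimes_{C_\QQ}\overline\BB_{\bs,\QQ}^{\,\vee},
\end{equation}
where $\vee$ is the dual over $C_\QQ$. The group $J_e$ acts through the outer factors.

By Proposition~\ref{prop:BS}, evaluation identifies $\Psi_\bs\St_e$ with $\overline\BB_\bs\otimes_C\Pi\St_e$. So $\cH_e(\Psi_x,\Psi_{x'})$ has the same factorization as (\ref{eq:h}). This factorization is given by composing maps, and is therefore $J_e$-equivariant. Lemma~\ref{lem:small} identifies the middle factors. We obtain isomorphisms of $J_e$-modules
\begin{equation}\label{eq:ate}
h(x,x')_\FF\cong\cH_e(\Psi_x,\Psi_{x'}).
\end{equation}
After we choose $C_\QQ$-bases of the modules $\overline\BB_{\bs,\QQ}$, both sides are spaces of matrices, and (\ref{eq:ate}) is entrywise reduction. Hence it is compatible with composition and with tensoring by maps of $\bG_\QQ$-modules.

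Next we move from $e$ to $0$. For a finite dimensional $J_e$-module $h$ over $\QQ$ or $\FF$, the module $\Ind_{J_e}^\bG h$ consists of the sections of an equivariant bundle on the open orbit of $\cN$. By \S\ref{ss:J}, it is a finitely generated reflexive module over the coordinate ring of $\cN$. Let $\spe(h)$ be its fiber at $0$, a finite dimensional $\bG$-module. Equivariant linear and bilinear maps induce maps of the same kind on these fibers.

For $h$ defined over $\QQ$ and $p$ large, the natural map
\[
(\Ind_{J_e}^\bG h)_\FF\to\Ind_{J_e}^\bG(h_\FF)
\]
is an isomorphism. Indeed, it is an isomorphism on the open orbit, so it is enough to see that its source is reflexive. Over $\QQ$ the module is the kernel of a map between free modules of finite rank, and by generic flatness this remains true after reduction.

The restriction of $\cH(\Psi_x,\Psi_{x'})$ to $\cN$ is a vector bundle by Lemma~\ref{lem:bundle}, so its sections over $\cN$ and over the open orbit coincide. Thus (\ref{eq:ate}) gives isomorphisms of $\bG$-modules
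\begin{equation}\label{eq:at0}
\spe(h(x,x'))_\FF\cong\cH_0(\Psi_x,\Psi_{x'}),
\end{equation}
with the same compatibilities as (\ref{eq:ate}).

Finally, every object of $\cR$ is a direct sum of outer products $V_1\boxtimes V$. Define
\[
\Hom_\cT\bigl((V_1\boxtimes V)\star\bs,\,(V'_1\boxtimes V')\star\bs'\bigr):=\bigl(\Hom_\QQ(V_1,V'_1)\otimes\spe(h(x,x'))\bigr)^\bG,
\]
with composition and tensor products taken in each factor, and extend additively. Taking invariants in a fixed module commutes with reduction for large $p$. By (\ref{eq:at0}), the reduction of this space is the space of $\bG/\bG_1$-invariants in
\[
\Hom_{\bG_1}\bigl((V_1\boxtimes V)\star Q_\bs,\,(V'_1\boxtimes V')\star Q_{\bs'}\bigr).
\]
This is the required space of $\bG$-maps.
\end{proof}

\section{Representations of the algebraic group}\label{sec:alg}

We use ultraproducts to treat all large primes at once. Let $\cU$ be a nonprincipal ultrafilter on the set of primes, and let $\KK$ be the ultraproduct of the fields $\overline\FF_p$. It is algebraically closed, of characteristic zero, and has the cardinality of the continuum. So the fields $\KK$ and $\KK'$ attached to any two such ultrafilters $\cU$ and $\cU'$ are isomorphic. We will use the following observation: if a statement holds for $\cU$-almost all $p$, for every $\cU$, then it holds for all large $p$.

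Define a category $\cC$ as follows. An object is a family $(M_p)$ of $\bG$-modules for which there is a fixed list $\lambda_1,\ldots,\lambda_m$ of dominant linear weights such that, for $\cU$-almost all $p$, the composition factors of $M_p$ are $L(\lambda_1(p)),\ldots,L(\lambda_m(p))$. The morphism spaces are the ultraproducts of the spaces $\Hom_\bG(M_p,M'_p)$. Kernels and cokernels are computed termwise. Thus $\cC$ is a $\KK$-linear abelian category in which all objects have finite length. Its simple objects are the families $L(\lambda)$, for dominant $\lambda\in\tL$.

A family lies in $\cC$ whenever its character is a fixed integer combination of characters $\ch\nabla(\lambda(p))$. By (\ref{eq:char}), (\ref{eq:chQ}) and Weyl's character formula, $\cC$ is stable under $\cR$ and contains all $\nabla(\lambda)$ and $Q_\bs$.

\begin{lemma}\label{lem:proj}
Let $Q=E\star Q_\bs$ and $M\in\cC$. For almost all $p$ one has $\Ext^j_\bG(Q_p,M_p)=0$ for every $j>0$. In particular, $Q$ is projective in $\cC$.
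\end{lemma}

\begin{proof}
The module $Q_p$ is a summand of a module $V\otimes\St$, so it is projective over $\bG_1$. Hence $\Ext^j_\bG(Q_p,M_p)=H^j(\bG/\bG_1,\Hom_{\bG_1}(Q_p,M_p))$. The weights of $Q_p$ and $M_p$ have size $O(p)$. So the weights of the coefficient module, with its Frobenius twist removed, are bounded independently of $p$. For large $p$ its composition factors have highest weights in the fundamental alcove. They are therefore induced modules and have no higher cohomology.
\end{proof}

\begin{lemma}\label{lem:separate}
For a dominant linear weight $\lambda$, the function
\[
(E,\bs)\mapsto\dim_\KK\Hom_\cC(E\star Q_\bs,L(\lambda))
\]
is independent of $\cU$, is not identically zero, and determines $\lambda$.
\end{lemma}

\begin{proof}
Let $\bW$ act diagonally on $\tL$. For $\gamma$ in $\Lambda$ or $\tL$, put $a_\gamma=\sum_w\mathrm{sgn}(w)e^{w\gamma}$. Let $(\ ,\ )$ be the inner product on $\ZZ[\tL]$ with the monomials as an orthonormal basis. By (\ref{eq:char}), there is an anti-invariant element $n_\lambda\in\ZZ[\tL]$ which specializes to $a_\rho\ch L(\lambda(p))$ for all large $p$. The elements $n_\lambda$ are nonzero and distinct. With the notation of (\ref{eq:chQ}), put $\varphi_\bs=\sum b_{\mu,w}e^{(\mu,w\rho)}$.

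By Lemma~\ref{lem:proj}, the dimension in question is given by the Euler form, for which the characters of induced modules are orthonormal. Since $\ch\St=a_{p\rho}/a_\rho$, it equals
\[
|\bW|^{-1}\bigl(a_{(\rho,0)}\cdot\ch E\cdot\varphi_\bs,\ n_\lambda\bigr).
\]
This is independent of $\cU$. For the other two assertions, it suffices to show that an anti-invariant element $n$ orthogonal to all $a_{(\rho,0)}\ch E\cdot\varphi_\bs$ is zero. One then takes $n=n_\lambda$ and $n=n_\lambda-n_{\lambda'}$.

Given such an $n$, the element $n'=a_{(\rho,0)}n$ is $\bW$-invariant and orthogonal to all $\ch E\cdot\varphi_\bs$. The products $(1+s_1)\cdots(1+s_m)$ span the group ring of $\bW\ltimes\ZZ\Phi$. So the span of the $\varphi_\bs$ contains $\sum_{v\in\bW}e^{v\gamma}$ for every $\gamma\in\ZZ\Phi\times\bW\rho$. It follows that $n'$ is orthogonal to $\psi e^\gamma$ for all such $\gamma$ and all $\psi$ in the ring $I=\ZZ[\tL]^{\bW\times\bW}$.

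In particular, we may take $\gamma$ in the $\bW\times\bW$-orbit of $\gamma_0=(2\rho,\rho)$. The determinant of the matrix $(e^{uv\gamma_0})_{u,v\in\bW\times\bW}$ is nonzero, since exactly one permutation contributes the monomial $e^{|\bW|^2\gamma_0}$. So the elements $e^{v\gamma_0}$ are linearly independent over $I$. The $I$-module $\ZZ[\tL]$ is finitely generated of rank $|\bW|^2$. Hence their $I$-span contains $\delta\,\ZZ[\tL]$ for some $\delta\neq0$. Orthogonality to this ideal means $\bar\delta n'=0$, where the bar inverts monomials. As $\ZZ[\tL]$ is a domain, $n=0$.
\end{proof}

From now on we fix two ultrafilters $\cU$ and $\cU'$, possibly equal, and any field isomorphism $\iota:\KK\to\KK'$. A prime on a category indicates that it is formed with $\cU'$.

\begin{theorem}\label{thm:algebraic}
There is an $\iota$-semilinear equivalence $\Xi:\cC\to\cC'$ of categories with an action of $\cR$, such that
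\[
\Xi Q_\bs\cong Q_\bs,\qquad \Xi L(\lambda)\cong L(\lambda),\qquad \Xi\nabla(\lambda)\cong\nabla(\lambda)
\]
for all words $\bs$ and all dominant linear weights $\lambda$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:model} gives a fully faithful functor $\cT\otimes_\QQ\KK\to\cC$ commuting with $\cR$. Its image consists of projective objects by Lemma~\ref{lem:proj}, and these generate $\cC$ by Lemma~\ref{lem:separate}. Hence $\cC$ is equivalent to the category of finitely presented modules over $\cT\otimes_\QQ\KK$. Since $\cR$ acts by exact functors, its action is determined by the action on these projective objects. The same description holds for $\cC'$, so $\iota$ induces an equivalence $\Xi$ which commutes with $\cR$ and preserves each $Q_\bs$.

By Lemma~\ref{lem:separate}, $\Xi$ preserves each $L(\lambda)$. The object $\nabla(\lambda)$ is the injective hull of $L(\lambda)$ among the objects whose composition factors $L(\lambda')$ satisfy $\lambda'\leq\lambda$. So it is preserved as well.
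\end{proof}

\section{Representations of the finite group}\label{sec:fin}

The automorphism $\sigma$ is defined over $\ZZ$, so twisting the first factor of $\bG\times\bG$ by $\sigma$ is an automorphism of $\cR$. We make this twist from now on. Thus $\bG$ acts on the factor $E_\FF$ of $E\star M$ through $g\mapsto(F(g),g)$, and Theorem~\ref{thm:algebraic} remains valid.

Define $\cD$ in the same way as $\cC$, using $G$-modules and restricted linear weights. Its simple objects are the $L(\lambda)$ with $\lambda\in\tL$ restricted.

\begin{lemma}\label{lem:res}
Restriction to $G$ takes $\cC$ into $\cD$. The restrictions of the objects $E\star Q_\bs$ are families of projective $G$-modules, and they generate $\cD$.
\end{lemma}

\begin{proof}
We show that $L(\lambda)$ restricts to an object of $\cD$ by induction on $\hgt\mu$, where $\lambda=(\mu,\nu)$. If $\lambda$ is not restricted, then $\lambda=\lambda_0+(\eta,0)$ with $\lambda_0$ restricted and $\eta\neq0$ dominant. By Steinberg's tensor product theorem, $L(\lambda)$ has the same restriction as $V_\FF\otimes L(\lambda_0)$ for a fixed $\bG_\QQ$-module $V$, since $\Fr=\sigma^{-1}$ on $G$. This is an object of $\cC$ whose composition factors $L(\mu',\nu')$ satisfy $\hgt\mu'\leq\hgt(\mu-\eta)<\hgt\mu$. So the induction hypothesis applies.

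The modules $E\star Q_\bs$ are projective over $G$ because $\St$ is. By Lemma~\ref{lem:separate}, each simple object of $\cD$ is a quotient of one of them.
\end{proof}

Let $\bG\times\bG$ act on the coordinate ring of $\bG$ by $((g_1,g_2)\phi)(x)=\phi(g_1^{-1}xg_2)$. Let $O_m\in\cR$ be the subspace of $\QQ[\bG]$ spanned by the matrix coefficients of simple modules whose highest weights have height at most $m$. Then $O_mO_{m'}\subseteq O_{m+m'}$. The following argument is adapted from~\cite{BNP}.

\begin{lemma}\label{lem:Lang}
Let $M,M'\in\cC$. For all sufficiently large $m$, evaluation at $1\in\bG$ gives an isomorphism
\[
\Hom_\cC(M,O_m\star M')\cong\Hom_\cD(M,M').
\]
Composition in $\cD$ corresponds to multiplication in $\QQ[\bG]$.
\end{lemma}

\begin{proof}
By Lang's theorem, $\FF[\bG]$ with the action through $g\mapsto(F(g),g)$ is the module $\Ind_G^\bG\FF$. By the tensor identity and Frobenius reciprocity, evaluation at $1$ gives
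\[
\Hom_\bG(M_p,\FF[\bG]\otimes M'_p)\cong\Hom_G(M_p,M'_p).
\]
The $\bG\times\bG$-module $\FF[\bG]$ has an increasing filtration with one factor $\nabla(\eta)\boxtimes\nabla(-w_0\eta)$ for each dominant $\eta$, in order of height~\cite[II.4.20]{Jantzen}. For fixed $m$ and large $p$, the part with $\hgt\eta\leq m$ is $(O_m)_\FF$.

Suppose that $M_p$ has a nonzero map to the tensor product of $M'_p$ with the factor indexed by $\eta$. Then $M_p\otimes(M'_p)^*\otimes\nabla(-w_0\eta)^*$ has a nonzero map to the $F$-twist of $\nabla(\eta)$. The image contains the simple socle, whose highest weight has height $p\hgt\eta$. Therefore
\[
p\hgt\eta\leq\hgt\eta+cp
\]
for a constant $c$ depending only on $M$ and $M'$. So $\hgt\eta\leq2c$, and any $m\geq2c$ will do. The last assertion holds because evaluation at $1$ is multiplicative.
\end{proof}

For a $\bG_\QQ$-module $V$, the identity of the underlying vector spaces is a morphism
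\[
u_V:(\QQ\boxtimes V)\star M\to(V\boxtimes\QQ)\star M
\]
in $\cD$, since $F$ is the identity on $G$.

\begin{theorem}\label{thm:equiv}
The equivalence $\Xi$ extends, compatibly with restriction, to an $\iota$-semilinear equivalence $\Xi:\cD\to\cD'$. It preserves the objects $L(\lambda)$ and $P(\lambda)$ for all restricted $\lambda\in\tL$, and the morphisms $u_V$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:Lang} describes the $G$-maps between objects of $\cC$, and their composition, in terms of the action of $\cR$. So $\Xi$ extends to an equivalence between the full subcategories of $\cD$ and $\cD'$ on the restricted objects. The morphism $u_V$ corresponds to the map
\[
\QQ\boxtimes V\to O_m\otimes(V\boxtimes\QQ),\qquad v\mapsto(x\mapsto xv)
\]
in $\cR$, so it is preserved. By Lemma~\ref{lem:res}, the two subcategories contain generating families of projective objects which correspond under $\Xi$. Passing to finitely presented modules over these families extends the equivalence to $\cD\to\cD'$.

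Each $L(\lambda)$ is preserved by Theorem~\ref{thm:algebraic}. The family $P(\lambda)$ is a summand of some $E\star Q_\bs$. Thus it lies in $\cD$, where it is the projective cover of $L(\lambda)$, and so it is preserved too.
\end{proof}

\section{Flag varieties}\label{sec:flags}

In this section we show that $\Xi$ preserves $1_B^G$ together with its $0$-Hecke action. An idempotent is determined by its image and kernel, and we describe the image and kernel of each $\pi_i$ by sections of line bundles.

\subsection{Functions on rational flags}
View $\nabla(\eta)$ as the space of regular functions $a$ on $\bG$ with $a(gb)=\eta(b)^{-1}a(g)$ for $b\in\bB$. For $\eta$ dominant, these functions have no common zero. If $\eta$ is also $\sigma$-invariant, then $a^F:=a\circ F$ lies in $\nabla(p\eta)$ and agrees with $a$ on $G$. In that case restriction of functions to $G$ gives a map
\[
\mathrm{ev}_\eta:\nabla((p-1)\eta)\to1_B^G.
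\]
The simple reflections $s_i$ of $W$ correspond to the $\sigma$-orbits of simple roots. Let $\rho_i$ be the sum of the fundamental weights in the orbit $i$, so that $\rho=\sum_i\rho_i$. Put $m=\dim\nabla(\rho)+1$, which does not depend on $p$.

\begin{lemma}\label{lem:points}
(i) The subspace $K\subseteq\nabla(pm\rho)$ of functions vanishing on $G$ is spanned by the functions
\[
(a^Fb-ab^F)\phi,\qquad a,b\in\nabla(\rho),\quad \phi\in\nabla((pm-p-1)\rho).
\]

(ii) The image of $\mathrm{ev}_\eta$ is
\[
\begin{cases}
1_B^G, & \text{if }\eta=m\rho,\\
\im\pi_i, & \text{if }\eta=m(\rho-\rho_i),\\
\ker\pi_i, & \text{if }\eta=m(\rho-\rho_i)+\rho_i.
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $\omega$ be $\rho$ or $\rho-\rho_i$. The endomorphism $F$ defines an $\FF_p$-structure on $\bG$, and $\omega$ is $\sigma$-invariant. So $\nabla(\omega)$ has a basis $x_0,\ldots,x_n$ with $x_j^F=x_j^p$, and $n\leq m-2$. This basis embeds the corresponding flag variety in $\mathbb P^n$ over $\FF_p$, and the rational points of the image are $G/B$ or $G/P_i$, respectively. By Ramanathan~\cite{Ramanathan}, the ring $\bigoplus_d\nabla(d\omega)$ is the quotient of $\FF[x_0,\ldots,x_n]$ by an ideal $\mathfrak a$ generated by quadrics.

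For each $d>n(p-1)$ and each point of $\mathbb P^n(\FF_p)$, some form of degree $d$ is nonzero at that point and zero at all other rational points. For the point $(1:0:\cdots:0)$ one takes
\[
x_0^{d-n(p-1)}\prod_{j=1}^n(x_0^{p-1}-x_j^{p-1}).
\]
Taking $d=m(p-1)$ proves the first two cases of (ii), since $\im\pi_i$ is the space of functions on $G/P_i$.

Now let $\omega=\rho$, and consider a form of degree $pm$ vanishing on $G/B$. At each remaining rational point of $\mathbb P^n$, some quadric in $\mathfrak a$ is nonzero. Multiplying these quadrics by the forms above with $d=pm-2$, we find an element of $\mathfrak a$ that agrees with our form on all of $\mathbb P^n(\FF_p)$. The ideal of $\mathbb P^n(\FF_p)$ is generated by the forms $x_j^px_k-x_jx_k^p$~\cite{MR}. This proves (i).

For the last case of (ii), let $\mathbf L$ be the derived subgroup of the Levi subgroup of type $i$. If $\phi\in\nabla((p-1)\eta)$ and $g\in G$, then the function $x\mapsto\phi(gx)$ on $\mathbf L$ lies in the Steinberg module of $\mathbf L$. This is a nontrivial simple $\mathbf L^F$-module of dimension $|P_i/B|-1$. Its map to the functions on $P_i/B$ is nonzero, so it is an isomorphism onto the functions with sum zero. Hence the image of $\mathrm{ev}_\eta$ lies in $\ker\pi_i$.

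The same argument shows that $\nabla((p-1)\rho_i)$ yields every function with sum zero on a given $gP_i/B$. By the second case, we may multiply by the indicator function of $gP_i/B$. These products span $\ker\pi_i$.
\end{proof}

\begin{proposition}\label{prop:flag}
The family $1_B^G$ lies in $\cD$, and there is an isomorphism $\Xi(1_B^G)\cong1_B^G$ which carries $\Xi(\pi_i)$ to $\pi_i$ for all $i$.
\end{proposition}

\begin{proof}
The first assertion follows from Lemmas~\ref{lem:res} and~\ref{lem:points}. Fix isomorphisms $\Xi\nabla(\lambda)\cong\nabla(\lambda)$. A family of $G$-maps between objects of the form $E\star\nabla(\lambda)$, defined for all large $p$, gives a morphism in $\cD$ and a morphism in $\cD'$. Call the family \emph{stable} if $\Xi$ takes the former to a nonzero multiple of the latter. The following maps are stable, and so are their tensor products with objects of $\cR$.
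\begin{itemize}
\item Maps induced by morphisms in $\cR$, by Theorem~\ref{thm:algebraic}.
\item The maps $u_V$, by Theorem~\ref{thm:equiv}.
\item The multiplication maps $a\otimes\phi\mapsto a\phi$ and $a\otimes\phi\mapsto a^F\phi$, where $a\in\nabla(\omega)$ for a fixed $\sigma$-invariant dominant weight $\omega$, and $\phi\in\nabla(\lambda(p))$. Indeed, each is a nonzero $\bG$-map into an induced module whose highest weight has multiplicity one in the source. By Frobenius reciprocity, it spans its space of morphisms in $\cC$ and in $\cC'$.
\end{itemize}
Composites of stable maps are stable.

Put $V=\bigotimes_i\nabla(\rho_i)^{\otimes m}$, and consider the object
\[
X=V^*\otimes\nabla(pm\rho)=\Hom_\FF(V,\nabla(pm\rho)).
\]
By Lemma~\ref{lem:points}(i), $V^*\otimes K$ is the image of a stable map into $X$, composed of an antisymmetrization, a map $u_{\nabla(\rho)}$, and two multiplications. For $\eta=\sum_in_i\rho_i$ with $0\leq n_i\leq m$, define $\theta_\eta:\nabla((p-1)\eta)\to X$ by
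\[
\theta_\eta(\phi):\ \bigotimes_{i,k}a_{ik}\ \longmapsto\ \phi\,\prod_i\Bigl(\prod_{k\leq n_i}a_{ik}\prod_{k>n_i}a_{ik}^F\Bigr).
\]
This map is composed of the coevaluation of $V$, maps $u_{\nabla(\rho_i)}$, and multiplications, so it is stable. Thus the single isomorphism $\Xi X\cong X$ preserves $V^*\otimes K$ and the images of all the $\theta_\eta$.

The quotient $X/(V^*\otimes K)$ embeds in the space of linear maps from $V$ to functions on $G$. There $\theta_\eta(\phi)$ becomes $\theta(\mathrm{ev}_\eta\phi)$, where
\[
\theta(\psi):\ \bigotimes_{i,k}a_{ik}\ \longmapsto\ \psi\prod_{i,k}a_{ik}|_G,\qquad\psi\in1_B^G.
\]
The map $\theta$ is injective and does not depend on $\eta$. By Lemma~\ref{lem:points}(ii), it identifies $1_B^G$, $\im\pi_i$ and $\ker\pi_i$ with the images of suitable maps $\theta_\eta$ in this quotient. So we obtain an isomorphism $\Xi(1_B^G)\cong1_B^G$ preserving every $\im\pi_i$ and every $\ker\pi_i$. It therefore preserves every $\pi_i$.
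\end{proof}

\subsection{Decomposing the flag module}
We now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Radicals, socles and projective covers in $\cD$ are computed termwise, because all lengths are bounded and $\cD$ contains the families $P(\lambda)$. By Theorems~\ref{thm:algebraic} and~\ref{thm:equiv} and Proposition~\ref{prop:flag}, the lists of simple objects in the radical and socle layers of $M$ are the same for every ultrafilter. Hence these lists are correct for all large $p$, which proves (i).

The dimension in (ii) is the multiplicity of $P(\lambda'(p))$ in the $j$th term of a minimal projective resolution of $L(\lambda(p))$. This multiplicity is also the same for every ultrafilter.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:finite}, the composition factors of the $G$-module $1_B^G$ are the $L(\lambda(p))$ for $\lambda$ in a finite set $\Sigma$, with multiplicities independent of $p$. Put
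\[
M_{\lambda,p}=\Hom_G(P(\lambda(p)),1_B^G).
\]
This is an $H_W(0)$-module whose dimension does not depend on $p$. Decomposing the group algebra into indecomposable projective modules gives
\begin{equation}\label{eq:decomp}
1_B^G\cong\Hom_G(\FF G,1_B^G)\cong\bigoplus_{\lambda\in\Sigma}M_{\lambda,p}^{\,\oplus\dim L(\lambda(p))}
\end{equation}
as $H_W(0)$-modules. The exponents are polynomials in $p$ by (\ref{eq:char}).

Let $M_{\lambda,\cU}=\Hom_\cD(P(\lambda),1_B^G)$ be the ultraproduct of the $M_{\lambda,p}$. By Theorem~\ref{thm:equiv} and Proposition~\ref{prop:flag}, every $\iota:\KK\to\KK'$ is induced by a semilinear isomorphism of $0$-Hecke modules
\begin{equation}\label{eq:semilinear}
M_{\lambda,\cU}\cong M_{\lambda,\cU'}.
\end{equation}
First take $\cU'=\cU$. The tuples of matrices that represent the $\pi_i$ on $M_{\lambda,\cU}$ form one orbit under conjugation. This orbit is a locally closed variety, and by (\ref{eq:semilinear}) it is stable under all automorphisms of $\KK$. So it is defined over $\QQ$ and has a point over $\overline\QQ$. Let $M_\lambda$ be the corresponding module over $\overline\QQ$. Every embedding $\overline\QQ\to\KK'$ extends to an isomorphism $\iota$. Hence
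\begin{equation}\label{eq:form}
M_\lambda\otimes_{\overline\QQ}\KK'\cong M_{\lambda,\cU'}
\end{equation}
for every $\cU'$ and every such embedding.

Suppose that for infinitely many $p$ there is a place above $p$ at which the reduction of $M_\lambda$ is not isomorphic to $M_{\lambda,p}$. Choose $\cU'$ containing this set of primes. Reduction at the chosen places defines an embedding $\overline\QQ\to\KK'$, and (\ref{eq:form}) gives $\overline M_\lambda\cong M_{\lambda,p}$ for $\cU'$-almost all $p$. This is a contradiction. Thus $M_{\lambda,p}\cong\overline M_\lambda$ for all large $p$ and all places above $p$.

Let $M_1,\ldots,M_k$ be the distinct indecomposable summands of the modules $M_\lambda$, and let $m_{\lambda j}$ be the multiplicity of $M_j$ in $M_\lambda$. Then (\ref{eq:decomp}) gives the required decomposition, with
\[
d_j(p)=\sum_{\lambda\in\Sigma}m_{\lambda j}\dim L(\lambda(p)).
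\]
A nontrivial idempotent endomorphism of $\overline M_j$, or an isomorphism $\overline M_j\cong\overline M_{j'}$, for infinitely many $p$ would give one over some $\KK'$, and hence over $\overline\QQ$. So for large $p$ the reductions are indecomposable and pairwise non-isomorphic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rank}]
Repeat each row and each column once for every complete flag refining its index. This does not change the rank. The new matrix represents an operator $\sum_{w\in W}c_wT_w$ on $1_B^G$ with fixed integers $c_w$, where $T_w$ is the product of the operators $\pi_i-1$ along a reduced word for $w$. Let $r_j$ be the rank of this element on $M_j$. For large $p$ it also has rank $r_j$ on $\overline M_j$. By Theorem~\ref{thm:main}, the $p$-rank is $\sum_jr_jd_j(p)$.
\end{proof}

\begin{remark}
For the flags in $\FF_q^3$, with $q=p^f$, the decomposition can be read off from Hamada's formula; compare~\cite{OS}. In the notation of~\cite{Huang}, the indecomposable $H_3(0)$-modules are the four simple modules $\mathbf C_\alpha$ and the two-dimensional projective modules $\mathbf P_{12}$ and $\mathbf P_{21}$. The point-line incidence matrix has $p$-rank $1+d$ with $d=\binom{p+1}{2}^f$, and
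\[
1_B^G\cong\mathbf C_3\oplus\mathbf C_{111}^{\,\oplus q^3}\oplus(\mathbf P_{12}\oplus\mathbf P_{21})^{\oplus d}\oplus(\mathbf C_{12}\oplus\mathbf C_{21})^{\oplus(q^2+q-2d)}.
\]
So the multiplicities in Theorem~\ref{thm:main} are in general not given by polynomials in $q$ alone.
\end{remark}

\section{Questions for future research}\label{sec:questions}

\subsection{Explicit formulas}
Our proof gives no bound on $p$ and no combinatorial description of the modules $M_j$. Is there a closed formula for the polynomial attached to the inclusion matrix of $r$-subspaces in $s$-subspaces? Hamada's formula also satisfies a linear recurrence in $f$. We do not know whether this is true of all the ranks in Corollary~\ref{cor:rank}.

\subsection{Smith normal forms}
The $p$-rank counts the invariant factors of a matrix that are prime to $p$. Is the number of invariant factors of each given $p$-adic valuation also a polynomial in $p$ for large $p$? Our method does not lift directly to $p$-adic coefficients, since it uses the Frobenius endomorphism of $\bG$.

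\subsection{Coinvariant algebra of $(G,B)$}
Huang~\cite[\S9.2]{Huang} also asked for the decomposition of the coinvariant algebra of the pair $(G,B)$ for $G=GL(n,\FF_q)$. Its degrees grow faster than linearly in $p$, so it lies outside the categories considered here. Does it have a uniform description similar to Theorem~\ref{thm:main}?

\end{document}
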